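# Quasi-Periodic Waves with Arbitrarily Many Frequencies for Nonlinear Schrödinger Equations on $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a typical finite superposition of small plane waves continues to an analytic quasi-periodic solution of the nonlinear Schrödinger equation on $\mathbb R^d$. The dimension and the number of waves are arbitrary. This gives standing waves without any spatial period, and global solutions that are quasi-periodic in both space and time.

**Contents**

1. Introduction to the Theorems
2. Green's function estimates in $\theta$
3. Nonlinear construction: proof of the Theorems

## 1. Introduction to the Theorems

We study the equation
$$i\partial_tU=-\Delta U-\sigma|U|^{2p}U\quad\text{on }\mathbb R\times\mathbb R^d,\qquad p\in\mathbb N,\ \sigma=\pm1. \tag{1.1}$$
Its linear part is solved by
$$\eta\sum_{j=1}^b a_je^{i(k_j\cdot x-|k_j|^2t)},\qquad k_j\in\mathbb R^d, \tag{1.2}$$
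and we ask whether (1.2) continues to a solution of (1.1) for small $\eta>0$. If the $|k_j|$ are all equal, (1.2) is a standing wave, and we normalize $|k_j|=1$.

For $n\in\mathbb Z^b$ write $nk=\sum n_jk_j$ and $|n|=\max|n_j|$. Let $e_1,\dots,e_b$ be the standard basis of $\mathbb Z^b$. Call $k=(k_1,\dots,k_b)$ *nondegenerate* if the $k_j$ are distinct and any $\min(b,d)$ of them are linearly independent. This condition is open and has full measure. Below, $b\ge1$ and $a\in(\mathbb C\setminus\{0\})^b$ are arbitrary, and $c>0$ depends only on $b,d$.

**Theorem 1 (standing waves).** *Let $d\ge2$, and let $\mathcal K\subset(S^{d-1})^b$ be a compact set of nondegenerate configurations. For all sufficiently small $\eta$ there is $\Lambda\subset\mathcal K$, with $\operatorname{meas}(\mathcal K\setminus\Lambda)\le\eta^c$, such that the following holds for $k^0\in\Lambda$. There are vectors $k_j=(1+O(\eta^{2p}))k_j^0$ and a solution of (1.1),*
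$$U=\eta e^{-it}u(x),\qquad u(x)=\sum_{n\in\mathbb Z^b}\hat u(n)e^{i\,nk\cdot x},$$
*with*
$$\hat u(e_j)=a_j,\qquad \sum_{n\ne e_1,\dots,e_b}|\hat u(n)|e^{|n|}\le\eta^p. \tag{1.3}$$
*There is also a solution of this form, with its own $k_j$, for which $u$ is real. It has $\hat u(e_j)=a_j/2$, and the sum in (1.3) is then over $n\neq\pm e_j$. In both cases the $k_j$ are rationally independent, and if $b>d$, then $u$ has no nonzero period.*

**Theorem 2 (space-time quasi-periodic waves).** *Let $d\ge1$, and let $\mathcal K\subset(\mathbb R^d)^b$ be a compact set of nondegenerate configurations. For all sufficiently small $\eta$ there is $\Lambda\subset\mathcal K$, with $\operatorname{meas}(\mathcal K\setminus\Lambda)\le\eta^c$, such that for $k\in\Lambda$ equation (1.1) has a solution*
$$U=\eta\sum_{n\in\mathbb Z^b}\hat u(n)e^{i(nk\cdot x-n\cdot\Omega t)},\qquad\Omega_j=|k_j|^2+O(\eta^{2p}),$$
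*satisfying (1.3). The $k_j$ are rationally independent, and so are the $\Omega_j$. If $b>d$, then $U$ has no nonzero spatial period.*

The smallness condition on $\eta$ is uniform for $a$ in compact subsets of $(\mathbb C\setminus\{0\})^b$. This allows us to fix the wave vectors first.

**Corollary.** *In either Theorem, for almost every configuration, the amplitude vectors $\eta a\in\mathbb C^b$ for which such a solution exists form a set of Lebesgue density one at the origin.*

*Remark.* A set whose measure is a power of $\eta$ must in general be removed. In Theorem 2 take $p=1$, $b=3$, and suppose $|(k_1-k_2)\cdot(k_3-k_2)|\le\eta^2$. At $n=e_1-e_2+e_3$ the equation reads
$$O(\eta^2)\,\hat u(n)=\sigma\eta^2(2a_1\bar a_2a_3+o(1)),$$
which contradicts (1.3). We have not optimized $c$. We do not treat $b=\infty$, nor superpositions constrained to be even in each coordinate separately.

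### 1.1. Some background

Wang [W1] introduced the semi-algebraic approach to space quasi-periodic standing waves. The theorem there continues one product $a\prod_l\cos\omega_lx_l$, with $\omega_l=\tilde j_l\cdot\lambda_l$, for $\lambda$ outside a set of measure $|a|^{p/6}$.

With a single mode, the continuation can be taken periodic. Omit the variables with $\omega_l=0$, and consider absolutely convergent series in the functions $\prod\cos m_l\omega_lx_l$ with all $m_l$ odd. This space is preserved by $u\mapsto u^{2p+1}$. On it, $-\Delta-\sum\omega_l^2$ has a one-dimensional kernel, and its other eigenvalues are at least $8\min\omega_l^2$. A contraction argument therefore gives the solution whenever $|a|^{2p}\ll\min\omega_l^2$, which excludes only measure $O(|a|^p)$. (See [XLW] for bifurcation arguments on tori.) In Theorem 1 several independent waves interact, and for $b>d$ small divisors cannot be avoided.

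The closest predecessor of Theorem 2 is [W2], which treats $d=1$ and $b=2$, with sub-exponentially decaying coefficients. That paper attributes the restriction to two frequencies to a shortage of parameters of order one. Theorem 2 removes both restrictions.

On tori, time quasi-periodic solutions with any number of frequencies are known [B1, W3]. For spatially quasi-periodic data on the line, integrability gives global results for KdV [DG] and cubic NLS [KWXZ]. For finite-time results in higher dimensions, see [X]. Elliptic solutions that are quasi-periodic in one variable are constructed in [PV]. Quasipatterns with rotational symmetry for the planar Swift–Hohenberg equation are constructed in [BIS]. We know of no earlier construction for (1.1) with arbitrary $b$ and $d$.

### 1.2. Ideas of the proof

We use a Newton scheme of Craig–Wayne–Bourgain type [CW, B1]. The linear analysis follows the plan of [BGS, B2]: find an annulus free of resonances, then treat its interior by a Cartan-type estimate. This plan was developed in [JLS], and for operators on $\mathbb R^d$ in [KPS, S].

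The amplitudes stay fixed, and the only parameters are the wave vectors. These suffice because a distant resonant site $n$ has two large components. Varying the two corresponding waves moves its frequency rapidly in every direction.

The main change is in how the annulus is found. We keep the resonant phases near algebraic hypersurfaces that move slowly with the parameters. We then show that the normals at simultaneous resonances of very different sizes are linearly independent, which bounds their number. This replaces the variable reduction lemmas of [B2], and it also works for the unbounded resonant set of Theorem 2. For that set we add a convexity argument modelled on [B1, Chap. 19], under a Diophantine condition of the kind used in [KPS].

We work with approximate columns of the Green's function, so no boundary conditions enter the induction. As in [BB], non-resonance is finally imposed on the output of the nonlinear scheme. This separates the linear induction from the nonlinear one.

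## 2. Green's function estimates in $\theta$

### 2.1. Lyapunov–Schmidt decomposition

Put $\varepsilon=\eta^{2p}$. We treat the Theorems together.

- *Case 1:* $D=d$, $\theta=\xi\in\mathbb R^d$, $P(\theta)=|\xi|^2-1$, and $K_j=k_j$.
- *Case 2:* $D=d+1$, $\theta=(\xi,\theta_D)$, $P(\theta)=|\xi|^2-\theta_D$, and $K_j=(k_j,\Omega_j)$.

Write $nK=\sum n_jK_j$, and let $\mathbf e$ be the last basis vector of $\mathbb R^D$. Multiplying $\hat u(n)$ by $e^{in\cdot\phi}$ preserves solutions, so we may take $a_j>0$ and look for real $\hat u$. With $\check u(n)=\hat u(-n)$, the equation is
$$P(nK)\hat u(n)-\sigma\varepsilon\,\big(\hat u^{*(p+1)}*\check u^{*p}\big)(n)=0. \tag{2.1}$$

It suffices to work on one small closed cube $I\subset\mathbb R^m$ of nondegenerate configurations. Its coordinate $\lambda$ consists of stereographic coordinates of the $k_j^0$ in Case 1, and is $k$ in Case 2. Let $K_j^0(\lambda)$ be $k_j^0$ or $(k_j,|k_j|^2)$, respectively. We take $I$ so small that $K^0$ is holomorphic on a concentric polydisc of ten times its size.

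For complex waves, let $\mathcal X$ be the space of sequences supported on $\{\sum n_j=1\}$, and let $\mathcal S=\{e_j\}$. For real waves, let $\mathcal X$ be the even sequences, and let $\mathcal S=\{\pm e_j\}$. The unknown is $w\in\mathcal X$. Off $\mathcal S$ we put $\hat u=w$. On $\mathcal S$ we give $\hat u$ its prescribed values, and use $h_j=w(e_j)$ to correct the frequencies:
$$K_j=(1+h_j)K_j^0\quad\text{(Case 1)},\qquad K_j=K_j^0+h_j\mathbf e\quad\text{(Case 2)}.$$
Denote the left side of (2.1) by $F(\lambda,w)\in\mathcal X$. Its restrictions to $\mathcal S$ and to the complement are the $Q$- and $P$-equations. We solve them simultaneously.

Exponents denoted by $C$ depend only on $b,d$. Multiplicative constants may also depend on $p,a,I$. We use the following form of the Remez inequality [BG]: for a nonzero polynomial $f$ with integer coefficients and degree at most $g$,
$$\operatorname{meas}\{\lambda\in I:|f(\lambda)|\le\gamma\}\le C(I,g)\gamma^{1/g}. \tag{2.2}$$

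### 2.2. The linearized operators

On sequences $v$ vanishing on $\mathcal S$, the derivative $F'=\partial_wF$ equals
$$\mathcal Lv=P(nK)v+V_1*v+V_2*\check v,$$
where
$$V_1=-\sigma\varepsilon(p+1)(\hat u*\check u)^{*p},\qquad V_2=-\sigma\varepsilon p\,\hat u^{*(p+1)}*\check u^{*(p-1)}.$$
We double the lattice, using sites $x=(n,\iota)\in\mathbb Z^b\times\{\pm\}$ with $|x|=|n|$, and add a phase $\theta\in\mathbb R^D$:
$$T(\theta)=\operatorname{diag}P\big(\iota(\theta+nK)\big)+V,\qquad V=\begin{pmatrix}V_1&V_2\\ \check V_2&V_1\end{pmatrix}*. \tag{2.3}$$
In this section $V$ may be any real symmetric convolution operator. Translation by $n$ turns $T(\theta)$ into $T(\theta+nK)$.

For $q\ge0$ let $\varphi_q(t)=(t+q^2)^{1/2}-q$. This function is increasing and subadditive, and $t^{1/2}-q\le\varphi_q(t)\le t^{1/2}$. Set
$$\|v\|_{s,q}=\sum_x|v(x)|e^{|x|+s\varphi_q(|x|)},\qquad\|v\|_s=\|v\|_{s,0}.$$
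The same norms are used on $\mathcal X$. Let $\mathbf 1_x$ be the unit vector at $x$, and put $\|V\|_s=\max_\iota\|V\mathbf 1_{(0,\iota)}\|_s$.

**Definition.** A phase $\theta$ is *$M$-good* if for each $\iota$ there is a real $g$, supported in $|x|\le M$, such that
$$\|g\|_0\le e^M,\qquad\|r\|_0\le\tfrac1{20},\qquad\text{where } r=T(\theta)g-\mathbf 1_{(0,\iota)}. \tag{2.4}$$
Otherwise $\theta$ is *$M$-bad*.

If $\theta+nK$ is good, translation gives, for $x=(n,\iota)$, a *column* $g_x$ with $T(\theta)g_x=\mathbf 1_x+r_x$.

Call $\theta$ *singular* if $|P(\theta)|<1$ or $|P(-\theta)|<1$. If $\|V\|_0\le1/20$, every bad phase is singular, since otherwise $g=\mathbf 1_{(0,\iota)}/P(\iota\theta)$ works. Singular phases satisfy $|\theta|\le2$ in Case 1, and $\big||\xi|^2-|\theta_D|\big|<1$ in Case 2.

**Lemma 2.1.** *Let $1\le s\le2$, $\|V\|_s\le1$, $M\ge1$ and $q\ge(10M)^2$. Then (2.4) implies $\|g\|_s\le e^{3M}$ and $\|r\|_{s,q}\le1/6$.*

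*Proof.* The first bound follows from the support of $g$. Since $r=Vg$ for $|x|>M$, we also have $\|r\|_s\le2e^{3M}$. For $t\le q$ we have $\varphi_q(t)\le1/2$, and for $t\ge q$ we have $t^{1/2}-\varphi_q(t)\ge q^{1/2}-1/2$. Hence
$$\|r\|_{s,q}\le e\|r\|_0+e^{1-\sqrt q}\|r\|_s\le\tfrac16.\qquad\square$$

### 2.3. The $\theta$ estimates

Put $J=d+D+1$. We choose constants in the following order, each depending only on $b,d$: a large $A$; $\tau=A^{-J}$; a small $\beta<\tau/100$; an exponent $C_1$, supplied by Section 3; and a small $\kappa$. Then $\varepsilon$ is taken small. Let $N_0$ be the largest power of $2$ not exceeding $\varepsilon^{-\kappa}$. A *scale* is a power of $2$ that is at least $N_0$. The symbol $\nabla$ means $\nabla_\lambda$.

**Definition.** A family $(K(\lambda),V(\lambda))$, $\lambda\in\Pi\subset I$, is *admissible* if the following hold.

(A1) $|K-K^0|\le\varepsilon^{1/2}$ and $\|V\|_1\le\varepsilon^{1/2}$. In Case 2, $k(\lambda)=\lambda$.

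(A2) For each scale $N$ there are at most $B_N$ *models* $(K',V')$, polynomial in $\lambda$ of degree at most $N^2$, with $V'$ a real symmetric convolution, and with $k'=\lambda$ in Case 2. At each $\lambda\in\Pi$ one of them satisfies
$$|K'-K|+\|V'-V\|_0\le e^{-N},\qquad|\nabla K'-\nabla K^0|\le\varepsilon^{1/4},\qquad\|\nabla V'\|_0\le1.$$

(A3) $B_N\le\exp(N^{\tau/4})$ for all scales, and $B_{N_0}\le N_0^{C_1}$.

**Main Lemma.** *For an admissible family there is a set $\mathcal E$ of measure at most $N_0^{-\tau/2}$ such that, for $\lambda\in\Pi\setminus\mathcal E$, the phase $nK(\lambda)$ is $|n|^\beta$-good whenever $|n|\ge N_0$.*

The proof propagates the following description of the bad phases. A point $(\lambda,\theta)$ is a *$B$-slow zero* of a real polynomial $f$ if, at that point,
$$f=0,\qquad\partial_{\theta_D}f\ne0,\qquad|\nabla f|\le B|\nabla_\theta f|.$$
Its *normal* is $\nu=\nabla_\theta f/|\nabla_\theta f|$.

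**Definition.** An *$(M,\delta,B)$-resolution* on $\Pi'\subset\Pi$ consists of at most $B$ polynomials $f(\lambda,\theta)$ and at most $B$ polynomial maps $K'(\lambda)$, all of degree at most $B$, such that at each $\lambda\in\Pi'$:

(R1) some $K'$ satisfies $|K'-K|\le\delta$ and $|\nabla K'-\nabla K^0|\le\varepsilon^{1/4}$;

(R2) for each $M$-bad $\theta$ there is $|t|\le\delta$ such that $(\lambda,\theta+t\mathbf e)$ is a $B$-slow zero of some $f$.

On a line parallel to $\mathbf e$, each $f$ has at most $B$ slow zeros. So the $M$-bad phases on that line have measure at most $2\delta B^2$.

For $\varepsilon^{1/3}\le\gamma\le\varepsilon^{1/25}$ there is an *initial resolution* on $\Pi$ with
$$(M,\delta,B)=\big(\log(1/\gamma),\ 3\gamma^{1/2},\ |\log\varepsilon|^2\big). \tag{2.5}$$
For $K'$ take a Taylor polynomial of $K^0$. An $M$-bad phase has $|P(\iota\theta)|<\gamma$ for some $\iota$. Moving at most $3\gamma^{1/2}$ along $\mathbf e$, we reach a zero of $P(\iota\theta)\pm\gamma$. If this zero is multiple along the line, it is a zero of $\theta_D$. These five polynomials do not depend on $\lambda$, so (R2) holds.

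### 2.4. Proof of the Main Lemma

Semi-algebraic geometry enters only through the next lemma.

**Lemma 2.2.** *Let $Z\subset I\times\prod_i[-R_i,R_i]$, where the number of factors is bounded in terms of $b,d$. Suppose $Z$ is a Boolean combination of at most $B$ polynomial inequalities of degree at most $B$, and its projection to $I$ has measure greater than $\mu$. Then there is a $C^1$ map $y$ on an open subset of $I$, with graph in $Z$, and a point at which $|\nabla y_i|\le CB^CR_i/\mu$ for all $i$.*

*Proof.* Choose $y_1(\lambda)$ to be the midpoint of the leftmost component of the set of possible first coordinates. Choose the other coordinates successively in the same way.

This is a first-order definition with boundedly many variables. For a fixed number of variables, quantifier elimination increases the number and degree of the polynomials only polynomially [BPR, Chap. 14]. So the graph of $y_i$ is described by at most $CB^C$ polynomials of degree at most $CB^C$.

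A semi-algebraic map is $C^1$ on an open set of full measure in its domain. On a line parallel to an axis, $y_i$ takes each value at no more than $CB^C$ isolated points. Therefore $\int|\nabla y_i|\le CB^CR_i$, and Chebyshev's inequality finishes the proof. $\square$

For $\nu\in\mathbb R^D$ and an $\mathbb R^D$-valued map $y$, write $\nu\cdot\nabla y=\sum\nu_l\nabla y_l$.

**Lemma 2.3.** *There is $c_0>0$ with the following property. Suppose that, at $\lambda\in\Pi$, we have $|\nabla K'-\nabla K^0|\le\varepsilon^{1/4}$ and $|nk|\le c_0|n|$. Then $|\nu\cdot\nabla(nK')|\ge c_0|n|$ for every unit vector $\nu$.*

*Proof.* The $|k_j|$ are bounded above and below. Hence two components $n_i,n_j$ have size comparable to $|n|$. The points $K_i^0,K_j^0$ move independently on the hypersurface $P=0$. By nondegeneracy, the angle between its normal lines at these points is bounded below. So at one of the two points the tangential component of $\nu$ is bounded below. This proves the claim for $K^0$, and replacing $K^0$ by $K'$ costs $O(\varepsilon^{1/4}|n|)$. $\square$

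Given a scale $N$, define for $1\le i\le J$
$$L_i=N^{A^{i-J-1}},\qquad H_i=L_i^{b+3},\qquad\ell_i=H_i^3.$$
Thus $L_1=N^\tau$, $L_{i+1}=L_i^A$ and $6\ell_J\le N$.

**Lemma 2.4.** *Suppose there is an $(M,\delta,B)$-resolution on $\Pi'$ with*
$$M,B\le N^\beta,\qquad\delta\le N^{-1/\beta}. \tag{2.6}$$
*Outside a set of measure $CN^{-\tau}$, every $\lambda\in\Pi'$ has the following properties.*

(a) *$nK$ is $M$-good for $N\le|n|<2N$.*

(b) *For every singular $\theta$ there is $i\le J$ such that $\theta+nK$ is $M$-good for all $L_i\le|n|\le5\ell_i$.*

*Proof.* If $\theta+nK$ is bad and $|n|<2N$, then (R1) and (R2) give a slow zero $(\lambda,\theta+nK'+z)$ with $|z|\le CN\delta$. If such a slow zero of one polynomial persists on an open set, with $\theta,z$ of class $C^1$ in $\lambda$, differentiation gives
$$\big|\nu\cdot\big(\nabla\theta+\nabla(nK')+\nabla z\big)\big|\le B. \tag{2.7}$$

(a) A bad phase $nK$ is singular, so $|nk|\le C|n|^{1/2}$ and Lemma 2.3 applies. Fix $n,f,K'$. Consider the set of $(\lambda,z)$ such that $|z|\le CN\delta$, the point $(\lambda,nK'+z)$ is a slow zero of $f$, and $|\nu\cdot\nabla(nK')|\ge c_0|n|$. After squaring and clearing denominators, these are polynomial conditions.

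If the projection of this set had measure greater than $N^C\delta$, with $C$ large, Lemma 2.2 would give a selection with $|\nabla z|\le1$ at some point. Then (2.7) with $\theta=0$ would give $c_0N\le B+1$, which is false. Summing over $n,f,K'$ removes measure at most $N^C\delta\le N^{-1}$.

(b) Suppose $\theta$ is singular, and $\theta+n_iK$ is bad with $L_i\le|n_i|\le5\ell_i$ for every $i\le J$. In this proof the $n_i$ are vectors, and the exponents $C$ do not depend on $A$.

*Step 1: $|\theta|\le L_d^C$.* Only Case 2 needs proof. If $i\le d$ and $m_1,\dots,m_i\in\mathbb Z^b$ are linearly independent, then $|m_1k\wedge\dots\wedge m_ik|^2$ is a nonzero integer polynomial in $k$. By (2.2), after removing measure $N^{-\tau}$ we may assume
$$|m_1k\wedge\dots\wedge m_ik|\ge L_i^{-C}\quad\text{for all such vectors with }|m_1|,\dots,|m_i|\le5\ell_i. \tag{2.8}$$

We may assume $|\xi|\ge\ell_d$ and, by symmetry, $\theta_D>0$. Then $\theta_D+n_i\cdot\Omega>0$ for $i\le d$. Subtracting the singularity conditions for $\theta$ and $\theta+n_iK$ gives
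$$\big|2\xi\cdot n_ik+|n_ik|^2\big|\le C|n_i|,\qquad i\le d. \tag{2.9}$$

Suppose $n_1,\dots,n_i$ are independent, with $i\le d$. By (2.8), (2.9) and Cramer's rule, the projection of $\xi$ on $\operatorname{span}(n_1k,\dots,n_ik)$ has length at most $L_i^C$. Also, $|n|\le L_i^C|nk|$ on $\operatorname{span}(n_1,\dots,n_i)$.

If $i<d$ and $n_{i+1}$ lay in this last span, (2.9) would give $|n_{i+1}k|^2\le L_i^C|n_{i+1}k|$. Then $|n_{i+1}|\le L_i^C<L_{i+1}$, a contradiction. So $n_1,\dots,n_d$ are independent, and $|\xi|\le L_d^C$. As $\theta$ is singular, Step 1 follows.

*Step 2: the normals.* For $i>d$, Step 1 and singularity give $|n_ik|\le C|n_i|^{1/2}$, so Lemma 2.3 applies to $n_i$. Let $(\lambda,\theta+n_iK'+z_i)$ be the associated slow zero of a polynomial $f_i$, with normal $\nu_i$. Put
$$W_i=|\nu_{d+1}\wedge\dots\wedge\nu_i|.$$
Then $W_{d+1}=1$, while $W_J=0$ because it involves $D+1$ vectors. Hence, for an exponent $C_*$ chosen below, some $j\in[d+2,J]$ satisfies
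$$W_{j-1}\ge L_{j-1}^{-C_*},\qquad W_j<L_j^{-C_*}. \tag{2.10}$$

Fix $j$, $K'$, and the $f_i,n_i$ with $d<i\le j$. For given $j$ there are at most $L_j^{C_2}$ choices, where $C_2=C_2(b,d)$. Let $Z$ be the set of $(\lambda,\theta,z_{d+1},\dots,z_j)$ satisfying the slow zero conditions, (2.10), and
$$|\theta|\le L_j,\quad|z_i|\le CN\delta,\quad|\nabla K'|\le C,\quad|\nu_j\cdot\nabla(n_jK')|\ge c_0L_j.$$

We claim that its projection has measure at most $L_j^{-C_2-1}$. Otherwise Lemma 2.2 gives a selection and a point where
$$|\nabla\theta|\le L_j^{C'},\qquad|\nabla z_i|\le1.$$
Here $C'$ is independent of $A$ and $C_*$, and we set $C_*=2C'$. By (2.10) and Cramer's rule,
$$\nu_j=\sum_{d<i<j}c_i\nu_i+\zeta,\qquad|c_i|\le L_{j-1}^{C_*},\qquad|\zeta|=\frac{W_j}{W_{j-1}}\le L_j^{-C'}.$$
For $i<j$, (2.7) gives $|\nu_i\cdot\nabla\theta|\le L_{j-1}^C$. Consequently $|\nu_j\cdot\nabla\theta|\le L_{j-1}^C$, with a larger $C$. Now (2.7) for $n_j$ gives $c_0L_j\le L_{j-1}^C$, which is false for large $A$.

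Summing over all choices removes measure at most $CL_1^{-1}$. $\square$

The next lemma turns a norm bound into a decaying column. We drop the index $i$ from $L,H,\ell$.

**Lemma 2.5.** *Let $1\le M<L$, and suppose $\theta+nK$ is $M$-good for $L\le|n|\le5\ell$. Suppose that for each $\iota$ there is a real $\psi$, supported in $|x|\le6\ell$, with $\|\psi\|_{\ell^2}\le e^H$ and $T(\theta)\psi=\mathbf 1_{(0,\iota)}$ on $|x|\le5\ell$. Then $\theta$ is $N$-good.*

*Proof.* Let $\mathcal A=\{L\le|x|\le4\ell\}$, and let $\chi$ be its indicator. Let $G,R$ be the matrices with columns $g_y,r_y$ for $y\in\mathcal A$. Put $q=(10M)^2$.

Fix $x$ with $L\le|x|\le2\ell$. By Lemma 2.1 and subadditivity, $R$ has norm at most $1/6$ for $\|\cdot\|_{1,q}$ recentred at $x$. So $v=(1+\chi R)^{-1}\mathbf 1_x$ exists, $Rv$ has recentred norm at most $1$, and
$$T(\theta)Gv=\mathbf 1_x+(1-\chi)Rv.$$
Since $T(\theta)\psi$ vanishes on the support of $Gv$, symmetry gives $\psi(x)=-\langle\psi,(1-\chi)Rv\rangle$. The distance from $x$ to the complement of $\mathcal A$ is at least $|x|-L$. Therefore
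$$|\psi(x)|\le e^{H+2L+q}e^{-|x|-|x|^{1/2}}\le e^{2H}e^{-|x|-|x|^{1/2}}.$$
This also holds, trivially, for $|x|<L$.

Let $g$ be the restriction of $\psi$ to $|x|\le\ell$. Then $\|g\|_1\le e^{3H}$. On $|x|>\ell$ the residual is $Vg$, and its $\|\cdot\|_0$ norm there is at most $e^{3H-\sqrt\ell}$.

On $|x|\le\ell$ the residual is $-V(\psi-g)$. Use the decay of $\psi$ at sites with $\ell<|y|\le2\ell$, and the decay of $V$ at sites with $|y|>2\ell$. Each entry of the residual is then at most $2e^{2H-\ell-\sqrt\ell}$.

The total residual has norm at most $C\ell^be^{3H-\sqrt\ell}<1/20$, because $\sqrt\ell=H^{3/2}$. $\square$

**Lemma 2.6.** *In the setting of Lemma 2.4, suppose there is also an $(M_2,\delta_2,B_2)$-resolution on $\Pi'$ with*
$$10\le M_2\le N^\beta,\qquad\delta_2B_2^2\le e^{-M}N^{-1/\beta}. \tag{2.11}$$
*After removing measure $CN^{-\tau}$ from $\Pi'$, there is an $(N,\exp(-N^\tau),(NB_N)^C)$-resolution.*

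*Proof.* Put $\delta'=\exp(-N^\tau)$. The models at scale $N$ supply (R1).

For each model and each $i$, let $T_i'$ be the model operator (2.3) restricted to $|x|\le5\ell_i$. Let $\widetilde T_i'$ be its rectangular restriction to rows $|x|\le5\ell_i$ and columns $|x|\le6\ell_i$. Omitting the prime refers to the true operator. Our polynomials are:

- the coefficients of the characteristic polynomial of $T_i'$;
- the polynomial $f_i=\det\big(\widetilde T_i'(\widetilde T_i')^{\mathsf T}-4e^{-2H_i}\big)$ and all its $\theta_D$-derivatives.

There are at most $B_NN^C$ of them, of degree at most $N^C$.

Fix $\lambda$ as in Lemma 2.4, its model, and an $N$-bad phase $\theta$. Choose $i$ by Lemma 2.4(b), and drop the index. The true and model matrices differ by at most $N^Ce^{-N}$; in Case 2 this uses $k'=k$. Let $C_3$ be a large constant.

*Region 1: $|\xi|\le C_3N$.* This includes all of Case 1. Let $s(t)$ be the least singular value of $\widetilde T(\theta+t\mathbf e)^{\mathsf T}$. Lemma 2.5 implies $s(0)<e^{-H}$. We show that
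$$s(t)>3e^{-H}\quad\text{for some real }|t|\le\delta'. \tag{2.12}$$

Put $\rho=e^{-M}N^{-2}>\delta'$. By (2.11) and the line estimate following (R2), there is a real $|t_1|\le\rho$ such that $\theta+t_1\mathbf e+nK$ is $M_2$-good for all $|n|<L$.

Form a matrix $G$ from the columns at $\theta+t_1\mathbf e$ for the core $|x|<L$, and the columns at $\theta$ for the annulus $L\le|x|\le5\ell$. Consider the square matrix
$$Y(t)=\widetilde T(\theta+t\mathbf e)G,\qquad t\in\mathbb C,\ |t|\le10\rho.$$
We use unweighted $\ell^1$ operator norms. The diagonal of $\widetilde T$ varies by at most $CN\rho$ on this disc. Hence the annulus columns of $Y(t)-1$ have norm at most $1/10$ throughout the disc. Moreover,
$$\|Y(t_1)-1\|\le\tfrac1{10},\qquad\|Y(t)\|\le2+e^{M_2}.$$

Eliminate the annulus block. The Schur complement $\Sigma(t)$ is holomorphic, has size $\mathfrak m\le CL^b$, and has norm at most $e^{2M_2}$. Since $\Sigma(t_1)^{-1}$ is a block of $Y(t_1)^{-1}$, the function $\Phi=\det\Sigma$ satisfies
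$$|\Phi|\le e^{2\mathfrak mM_2},\qquad|\Phi(t_1)|\ge2^{-\mathfrak m}.$$
Approximate $\Phi$ by its Taylor polynomial at $0$ of degree $\mathfrak d=\lceil3\mathfrak mM_2\rceil$. Chebyshev's bound for the growth of a polynomial outside $[-\delta',\delta']$ gives
$$|\Phi(t_1)|\le(2\rho/\delta')^{\mathfrak d}\max_{[-\delta',\delta']}|\Phi|+2\cdot5^{-\mathfrak d}e^{2\mathfrak mM_2}.$$
The last term is at most $2^{-\mathfrak m-1}$. So $|\Phi(t)|\ge(\delta')^{\mathfrak d}$ at some real $|t|\le\delta'$.

At this $t$, Cramer's rule shows that the right inverse $GY(t)^{-1}$ of $\widetilde T$ has $\ell^2$ operator norm at most
$$N^C\exp(C\mathfrak mM_2N^\tau)\le\exp(CL^{b+2})<e^H/3.$$
This proves (2.12).

By continuity, the least singular value for the model equals $2e^{-H}$ somewhere between $0$ and $t$. There $f_i$ vanishes. It does not vanish identically on the line, by (2.12). So one of its $\theta_D$-derivatives, possibly $f_i$ itself, has a simple zero along the line at that point. This zero lies in $|\theta|\le CN^2$.

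It remains to make all such zeros slow. For one of our polynomials $f$, consider
$$\{(\lambda,\theta):|\theta|\le CN^2,\ f=0,\ |\nabla f|>B'|\nabla_\theta f|>0\}.$$
Any $C^1$ selection $\theta(\lambda)$ in this set has $|\nabla\theta|>B'$. By Lemma 2.2, the projection has measure at most $N^C/B'$. Taking $B'=(NB_N)^C$ with $C$ large, we remove all these projections at a total cost of $N^{-1}$.

*Region 2: $|\xi|>C_3N$.* We are in Case 2, and by symmetry we may take $\theta_D>0$. By Lemma 2.5, $T_i'(\theta)$ has an eigenvalue of modulus less than $2e^{-H}$.

At $\theta+t\mathbf e$, $|t|\le1$, the diagonal entries with $\iota=-$ exceed $100$. So a unit eigenvector with eigenvalue in $[-1,1]$ has a minus component of norm at most $1/10$. Since $\partial_{\theta_D}T=\operatorname{diag}(-\iota)$, each analytic eigenvalue branch has derivative at most $-1/2$ while it lies in $[-1,1]$. Hence $T_i'$ has a nontrivial kernel at some $|t|\le4e^{-H}\le\delta'$.

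Let $\mathsf P$ be the orthogonal projection on this kernel, and let $\mathfrak r$ be its rank. Let $f$ be the coefficient of $z^{\mathfrak r-1}$ in $\det(T_i'-z)$. First-order perturbation theory gives, at this point,
$$f=0,\qquad df=\varpi\operatorname{tr}(\mathsf P\,dT_i'),$$
where $\varpi$ is, up to sign, the product of the nonzero eigenvalues. In particular $\partial_{\theta_D}f\ne0$.

The derivative of $T_i'$ in the direction $\xi/|\xi|$ is diagonal, with entries at least $|\xi|$. On the other hand, $\|\nabla T_i'\|\le CN|\xi|$. Thus $|\nabla f|\le CN|\nabla_\theta f|$, and the zero is slow without further excision. $\square$

*Proof of the Main Lemma.* We apply Lemmas 2.4 and 2.6 at successive scales. Only (2.6) and (2.11) need checking. Put $N_1=\varepsilon^{-\beta/100}$.

If $N\le N_1$, use the initial resolutions (2.5), with $\gamma=\varepsilon^{1/25}$ for the first and $\gamma=\varepsilon^{1/3}$ for the second. Then
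$$\delta=3\varepsilon^{1/50}\le N^{-1/\beta},\qquad\delta_2B_2^2\le\varepsilon^{1/7}\le e^{-M}N^{-1/\beta},$$
and $M,M_2,B\le|\log\varepsilon|^2\le N^\beta$.

If $N>N_1$, let $M$ be the least scale that is at least $(\log N)^{3/(2\tau)}$. Let $M_2$ be the least scale that is at least $M^{2/\tau}$. For small $\kappa$, both are at most $N^\beta$, so their resolutions are already constructed. We have
$$\delta\le\exp\big(-(\log N)^{3/2}\big)\le N^{-1/\beta}.$$
If $M=N_0$, then (A3) gives $B\le N_0^{C(1+C_1)}\le N_1^\beta$ for small $\kappa$. If $M>N_0$, then
$$B\le\exp(M^{\tau/2})\le\exp\big(2(\log N)^{3/4}\big)\le N^\beta.$$
Finally,
$$\delta_2B_2^2\le\exp(-M_2^\tau+2M_2^{\tau/2})\le e^{-M^2/2}\le e^{-M}N^{-1/\beta}.$$

The induction therefore continues through all scales. It removes total measure at most $C\sum_NN^{-\tau}\le N_0^{-\tau/2}$, and Lemma 2.4(a) gives the conclusion. $\square$

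### 2.5. How the Main Lemma is applied

Admissibility does not require $\hat u$ to solve (2.1). We run the nonlinear iteration for every parameter until it stops, if it does. Its outputs form an admissible family. The Main Lemma then shows that the iteration can stop only on a small set.

## 3. Nonlinear construction: proof of the Theorems

### 3.1. The iteration

For $r\ge0$ put
$$R_r=N_0^{5\cdot2^r},\qquad s_r=1+2^{-r}.$$
With the exponent $C_0$ fixed in Section 3.2, set
$$\Gamma_0=R_0^{C_0+1},\qquad\Gamma_r=\exp(R_r^{3\beta})\ \ (r\ge1),\qquad\rho_r=(R_r^3\Gamma_r)^{-1}.$$
Let $\pi_r$ denote restriction to $|n|\le R_r$. Take nested partitions of $I$ into half-open cubes, with sides between $\rho_r/20$ and $\rho_r/10$ in generation $r$.

Start with $w_{-1}=0$. A cube $Q$ of generation $r$ is *accepted* if its parent is accepted (no condition when $r=0$) and it contains a point $\lambda_Q$ with the following property:

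(H$_r$) The operator $\pi_rF'(\lambda_Q,w_{r-1}(\lambda_Q))$ has a real right inverse $G$ on $\pi_r\mathcal X$, with range supported in $|n|\le2R_r$ and with $\|G\|_{s_r}\le\Gamma_r$.

Here $\|G\|_{s_r}$ is the operator norm. For each accepted cube, fix $\lambda_Q$ and $G$, and let $\mathbb D_Q$ be the complex polydisc of radius $\rho_r$ about $\lambda_Q$. It lies in the half-size polydisc of each ancestor. Put
$$E_0=C\varepsilon,\qquad E_r=\exp(-R_{r-1}^{1/3})\ \ (r\ge1).$$

**Lemma 3.1.** *For each accepted cube of generation $r$ there is a holomorphic map $w_r$ on $\mathbb D_Q$, with values in the complexification of $\mathcal X$, real for real $\lambda$, and supported in $|n|\le2R_r$, such that*
$$\|w_r-w_{r-1}\|_{s_r}\le2\Gamma_rE_r,\qquad\|F(\lambda,w_r)\|_{s_{r+1}}\le E_{r+1}. \tag{3.1}$$
*On the half-size polydisc,*
$$\|(1+|n|)^2w_r\|_{s_r}+\|\nabla w_r\|_{s_r}\le\varepsilon^{2/3}. \tag{3.2}$$

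*Proof.* We have $\|F(\lambda,0)\|_{s_0}\le E_0$, and we argue by induction. For $\|w\|_{s_r}\le1$ supported in $|n|\le2R_r$, the map $F$ and its first two derivatives in $(\lambda,w)$ are bounded by $CR_r^2$.

On the ball $\|v\|_{s_r}\le2E_r$, with $v=\pi_rv$, consider
$$v\longmapsto v-\pi_rF(\lambda,w_{r-1}(\lambda)+Gv).$$
Its value at $0$ has norm at most $E_r$. By (H$_r$), its derivative has norm at most
$$CR_r^2(\rho_r+\Gamma_rE_r)\Gamma_r\le\tfrac12.$$
So it has a fixed point $v(\lambda)$, holomorphic in $\lambda$. Set $w_r=w_{r-1}+Gv$.

Since $\pi_rF(\lambda,w_r)=0$,
$$\|F(\lambda,w_r)\|_{s_{r+1}}\le CR_r^2\exp(-2^{-r-1}R_r^{1/2})\le E_{r+1}.$$
Cauchy's estimate bounds the left side of (3.2) by $C\sum_{i\le r}\Gamma_iE_i/\rho_i$. The first term is at most $\varepsilon R_0^C$, and the others are at most $\exp(-R_{i-1}^{1/4})$. This proves (3.2) for small $\kappa$. $\square$

### 3.2. The initial step

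If $n\notin\mathcal S$ is allowed in the support of $\mathcal X$, then $P(nK^0(\lambda))$ is not identically zero. In Case 1, its mean over $(S^{d-1})^b$ is $\sum n_j^2-1\ne0$. In Case 2, it is the polynomial $|nk|^2-\sum n_j|k_j|^2$, which vanishes identically only for $n=0$ and $n=e_j$.

Clear denominators and apply (2.2). For a suitable $C_0=C_0(b,d)$, there is $\Pi\subset I$ with $\operatorname{meas}(I\setminus\Pi)\le R_0^{-1}$ on which
$$|P(nK^0)|\ge R_0^{-C_0}\quad\text{for all these }n\text{ with }|n|\le R_0.$$

Let $F'_0$ be the derivative of $F$ in $w$ at $\varepsilon=0$, $w=0$. It is diagonal. Its entries are $P(nK^0)$ off $\mathcal S$, and $2\hat u(e_j)$ or $-\hat u(e_j)$ on $\mathcal S$.

Let $\mathbf b_n$ be the standard basis of $\mathcal X$; for real waves, these are the even parts of the unit vectors. If $1\le s\le2$ and $\|(1+|n|)^2w\|_s\le\varepsilon^{2/3}$, then for $|n|\le R_0$ and every $q\ge0$,
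$$\|(F'-F_0')\mathbf b_n\|_{s,q}\le CR_0^2\varepsilon^{2/3}\|\mathbf b_n\|_{s,q}.$$
So for $\lambda\in\Pi$, the vectors $v_n=(F_0')^{-1}\mathbf b_n$ satisfy
$$\|F'v_n-\mathbf b_n\|_{s,q}\le\tfrac16\|\mathbf b_n\|_{s,q},\qquad\|v_n\|_{s,q}\le R_0^{C_0}\|\mathbf b_n\|_{s,q}. \tag{3.3}$$
With $w=0$ and $q=0$, a Neumann series proves (H$_0$). Thus every cube of generation $0$ meeting $\Pi$ is accepted.

### 3.3. The general steps

For $\lambda\in\Pi$, let $r(\lambda)\le\infty$ be the last generation in which its cube is accepted. Put $w(\lambda)=w_{r(\lambda)}(\lambda)$, taking the limit if $r(\lambda)=\infty$. This defines $K(\lambda)$ and $V(\lambda)$.

**Lemma 3.2.** *This family is admissible.*

*Proof.* Condition (A1) follows from (3.2). Given a scale $N$, let $r$ be least with $R_r^{1/4}\ge2N$. Then $R_r\le(2N)^8$, and $r=0$ when $N=N_0$.

For every accepted cube of generation $i\le r$, take the Taylor polynomial of degree $N^2$ at $\lambda_Q$ of the pair $(K,V)$ determined by $w_i$. On $Q$, the error and its gradient are at most $C\rho_i^{-1}5^{-N^2}$.

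At $\lambda\in\Pi$, use the model of its cube of generation $\min(r,r(\lambda))$. If $r(\lambda)>r$, then (3.1) gives $\|w-w_r\|_1\le e^{-2N}$. Together with (3.2), this proves (A2).

The number of models is at most $C\sum_{i\le r}\rho_i^{-m}$. If $r=0$, this is at most $N_0^{C_1}$, with $C_1$ depending only on $b,d$. Otherwise it is at most $\exp(CN^{24\beta})$. Since $\beta<\tau/100$, (A3) follows. $\square$

Let $\mathcal E$ be the set supplied by the Main Lemma.

**Lemma 3.3.** *If $\lambda\in\Pi\setminus\mathcal E$, then $r(\lambda)=\infty$.*

*Proof.* Suppose $r(\lambda)=r-1$ is finite, so that $w(\lambda)=w_{r-1}(\lambda)$. We verify (H$_r$) at $\lambda$, which is a contradiction. Put $s=s_r$ and $q=(10R_r^\beta)^2$.

For $|n|\le R_0$, use the vectors $v_n$ in (3.3). For $R_0<|n|\le R_r$, the Main Lemma gives a column $g=(g^+,g^-)$ of $T(0)$ at $(n,+)$, supported within distance $|n|^\beta$ of $n$. By (2.3),
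$$\mathcal L\big(g^++(g^-)^\vee\big)=(T(0)g)^++\big((T(0)g)^-\big)^\vee,$$
where $\vee$ denotes reflection.

Let $v_n$ be the projection of $g^++(g^-)^\vee$ on $\mathcal X$. This projection is restriction to $\{\sum n_j=1\}$ or passage to the even part. It commutes with $\mathcal L$ and does not increase our norms. Since $v_n$ vanishes on $\mathcal S$, we have $F'v_n=\mathcal Lv_n$. Lemma 2.1 and subadditivity give
$$\|F'v_n-\mathbf b_n\|_{s,q}\le\tfrac16\|\mathbf b_n\|_{s,q},\qquad\|v_n\|_{s,q}\le e^{3R_r^\beta}\|\mathbf b_n\|_{s,q}.$$

Define $G_1\mathbf b_n=v_n$. The operator norm on a weighted $\ell^1$ space is the largest relative column norm, so $\|\pi_rF'G_1-1\|_{s,q}\le1/6$. Hence
$$G=G_1(\pi_rF'G_1)^{-1}$$
is a right inverse with range supported in $|n|\le2R_r$. The norms $\|\cdot\|_s$ and $\|\cdot\|_{s,q}$ differ by a factor of at most $e^{2q}$. Therefore
$$\|G\|_s\le2e^{2q}\max\big(R_0^{C_0},e^{3R_r^\beta}\big)\le\Gamma_r.\qquad\square$$

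*Proof of the Theorems.* For $\lambda\in\Pi\setminus\mathcal E$, the limit $w(\lambda)$ solves (2.1) by (3.1). It satisfies $\|w\|_1\le\varepsilon^{2/3}$, which gives (1.3) and analyticity. The $Q$-equations then give $h_j=O(\varepsilon)$. The removed measure is at most $R_0^{-1}+N_0^{-\tau/2}$. Summing over finitely many cubes covering $\mathcal K$, and over the real and complex constructions, gives the bound $\eta^c$. All estimates are uniform for $a$ in compact subsets of $(\mathbb C\setminus\{0\})^b$.

It remains to exclude rational relations and periods. Let $f$ be a polynomial in $K$, and let $c_f>0$. Consider the $\lambda\in\Pi$ at which $f(K(\lambda))=0$ and the models at all large scales satisfy $|\nabla(f\circ K')|\ge c_f$. This set is null. Indeed, for each large $N$ its points lie in one of the $B_N$ sets
$$\{|f\circ K'|\le Ce^{-N},\ |\nabla(f\circ K')|\ge c_f\}.$$
Counting along coordinate lines bounds their total measure by $C(f,c_f)B_NN^2e^{-N}$, which tends to $0$. We apply this observation to three countable families.

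- If $nk=0$ with $n\ne0$, take for $f$ the first coordinate of $nk$. Lemma 2.3 gives the gradient bound.
- In Case 2, take $f=n\cdot\Omega$. Its gradient in $k_j$ along a model is $2n_jk_j+O(\varepsilon^{1/4}|n|)$. Choose $j$ with $|n_j|=|n|$.
- Suppose $b>d$ and $2\pi y\ne0$ is a spatial period. By rational independence and $a_j\neq0$, the numbers $m_j=k_j\cdot y$ are integers. They are not all zero for $j\le d$, so $|y|$ is bounded below. Let $f$ be the determinant with rows $(k_j,m_j)$, $j\le d+1$. It vanishes, and its gradient in $k_j$ is $\pm D_jy$, where $D_j$ is the complementary $d\times d$ minor of $k$. Nondegeneracy bounds $|D_j|$ below. In Case 1, it also ensures that $y$ has a tangential component comparable to $|y|$ at some $k_j^0$. In both cases the gradient bound follows.

Removing these null sets completes the proof. $\square$

*Proof of the Corollary.* Normalize $\max|a_j|=1$. Fix $\mathcal K$ and $\mu>0$, and restrict to $\min|a_j|\ge\mu$. The set of pairs (configuration, amplitude) admitting a solution with the stated bounds is a projection of a Borel set, and so is measurable.

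By the Theorems and Fubini's theorem, its complement has relative measure $O(2^{-cl})$ in the shell $2^{-l-1}<\eta\le2^{-l}$. By Chebyshev's inequality and the Borel–Cantelli lemma, for almost every configuration the exceptional fraction of amplitudes in this shell tends to zero as $l\to\infty$. Now let $\mu\to0$ along a sequence, and exhaust the nondegenerate configurations by compact sets. $\square$
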